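\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=magenta,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}
\DeclarePairedDelimiter\bra{\langle}{\rvert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\kket}[1]{\lvert #1\rangle\!\rangle}
\newcommand{\bbra}[1]{\langle\!\langle #1\rvert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Dens}{\mathsf{D}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\calH}{\mathcal{H}}
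\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{No-Go Theorems for Quantum Transport Metrics\\ under Debiasing and Reparametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Hermitian operator $C$ defines a transport cost $T_C$ between density
operators by minimization over quantum couplings.  Gao, Ji, and Yu showed
that neither $T_C$ nor $\sqrt{T_C}$ is a metric in dimension
$d\geq3$~\cite{GJY26}.  Their theorem leaves two remedies available.  One may
apply another function to the cost, and one may debias the cost by
subtracting its self-costs, which is known to yield the triangle inequality
for quadratic costs over channel-induced couplings.  We treat both at once.
Let $d\geq3$ and let $C$ be any Hermitian operator.  If any function of the
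cost or of the debiased cost is a metric, then this metric dominates a
multiple of $\|\rho-\sigma\|_1^{2\alpha}$ for some $\alpha<1/2$, and every
nonconstant curve has infinite length.  In particular, the square root of the
debiased cost is never a metric, $T_C^\beta$ is never a metric for
$\beta\geq0.473$, and no norm distance or Riemannian distance is a function
of either cost.  The proof rests on a complete classification of the
operators whose debiased cost is positive on all pairs of distinct states.
\end{abstract}

\section{Introduction}

The classical Wasserstein distance of order $p$ is built in two steps.  One
minimizes $\int d(x,y)^p\,\mathrm{d}\pi$ over the couplings $\pi$ of two
probability measures, and then applies the function $t\mapsto t^{1/p}$ to the
minimum~\cite{Vil09}.  The second step matters, since for $p>1$ the minimum
itself generally violates the triangle inequality.  When a transport cost
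does not vanish on the diagonal, as happens under entropic regularization, it
is also common to \emph{debias} it by subtracting the average of the two
self-costs~\cite{FSV19}.

The first step has a direct quantum version~\cite{GMP16,FECZ22,CEFZ23}.  For
states $\rho,\sigma$ on $\calH=\mathbb{C}^d$ and a Hermitian operator $C$ on
$\calH\otimes\calH$, the \emph{standard couplings} and their optimal cost are
\begin{equation}\label{eq:cost}
    \Gamma(\rho,\sigma):=\{\omega\succeq0:\Tr_B\omega=\rho,\ \Tr_A\omega=\sigma\},
    \qquad
    T_C(\rho,\sigma):=\min_{\omega\in\Gamma(\rho,\sigma)}\Tr(C\omega).
\end{equation}
The most studied choice is the SWAP cost $P_-$, the projector onto the
antisymmetric subspace.  Friedland, Eckstein, Cole, and \.Zyczkowski proved
that $\sqrt{T_{P_-}}$ is a metric on qubits and conjectured the same in all
dimensions~\cite{FECZ22}.  Miller found a qutrit
counterexample~\cite{Mil26a}.  Gao, Ji, and Yu then proved that for $d\geq3$
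there is no $C$ for which $T_C$ or $\sqrt{T_C}$ is a
metric~\cite[Theorem~1.1]{GJY26}.

That theorem concerns two particular functions of $T_C$.  Moreover, both
force the self-cost to vanish, which confines $C$ to a small class of
operators from the outset.  The \emph{debiased cost}
\begin{equation}\label{eq:debiased}
    S_C(\rho,\sigma):=T_C(\rho,\sigma)-\tfrac12T_C(\rho,\rho)-\tfrac12T_C(\sigma,\sigma)
\end{equation}
vanishes on the diagonal for every Hermitian $C$, and there is good reason to
try it.  For channel-induced couplings, whose first marginal is $\rho^\top$,
the uncorrected cost never gives a metric~\cite[Theorem~1.3]{GJY26}.  Yet for
quadratic cost operators the square root of the debiased channel-induced cost
does satisfy the triangle inequality.  This was conjectured by De Palma and
Trevisan~\cite{DT24}, proved in special cases in~\cite{BPTV24}, and proved in
general by Wirth~\cite{Wir25}.

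\begin{samepage}
We therefore ask:
\begin{quote}
\emph{Can debiasing, a change of scale, or both together turn a fixed cost
over standard couplings into a metric with a nontrivial notion of length?}
\end{quote}
\end{samepage}

We show that they cannot when $d\geq3$.

\subsection{Main results}

Let $\alpha_0$ be the unique solution of
\begin{equation}\label{eq:alpha0}
    \left(\frac1{157}\right)^{\alpha_0}+\left(\frac{128}{157}\right)^{\alpha_0}=1,
    \qquad\text{so that}\qquad 0.472<\alpha_0<0.473.
\end{equation}
In our main theorem, $C$ need not be positive, and $f$ need not be monotone,
continuous, or injective.

\begin{theorem}[No-go under debiasing and reparametrization]\label{thm:main}
    Let $d\geq3$, let $C$ be Hermitian on $\mathbb{C}^d\otimes\mathbb{C}^d$,
    and let $f:\mathbb{R}\to[0,\infty)$ be any function.  Suppose that
    $D=f\circ T_C$ or $D=f\circ S_C$ is a metric on the density operators on
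    $\mathbb{C}^d$.  Then there are $c>0$ and $0<\alpha<1/2$ such that
    \begin{equation}\label{eq:snowflake}
        D(\rho,\sigma)\geq c\,\|\rho-\sigma\|_1^{2\alpha}
        \qquad\text{for all states }\rho,\sigma.
    \end{equation}
    Hence every nonconstant curve has infinite $D$-length.  If
    $D=f\circ T_C$, or if $d\geq4$, one can take $\alpha=\alpha_0$.
\end{theorem}

\begin{corollary}[Powers of the cost]\label{cor:powers}
    Let $d\geq3$ and let $C$ be Hermitian.  Then $S_C^\beta$ is not a metric
    for any $\beta\geq1/2$, and $T_C^\beta$ is not a metric for any
    $\beta>\alpha_0$.
\end{corollary}

The no-go theorem of~\cite{GJY26} is the second assertion for
$\beta\in\{1/2,1\}$.  The first assertion shows that Wirth's theorem has no
counterpart giving a metric over standard couplings, whichever cost operator
is used.

The main work is to understand which operators can occur.  A
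\emph{semidistance} is a nonnegative symmetric function that vanishes exactly
on the diagonal.  By~\cite[Theorem~6.3]{CEFZ23}, $T_C$ is a semidistance if
and only if $C\succeq0$ and $\ker C=\Sym^2(\calH)$.  As in~\cite{GJY26}, we
call such $C$ \emph{admissible}.  We call $C$ \emph{separating} if
$S_C(\rho,\sigma)>0$ whenever $\rho\neq\sigma$.

\begin{theorem}[Classification of separating costs]\label{thm:classification}
    Let $d\geq3$.  A Hermitian operator $C$ is separating if and only if
    \begin{equation}\label{eq:classification}
        C=C_0+\kappa\,(\Pi\otimes\Id-\Id\otimes\Pi)^2+L\otimes\Id+\Id\otimes L,
    \end{equation}
    where $C_0$ is admissible, $\kappa\geq0$, $\Pi$ is a rank-one projector,
    and $L$ is Hermitian.  In this case $S_C$ is a semidistance,
    $S_C\geq T_{C_0}$, and
    \begin{equation}\label{eq:self-cost}
        T_C(\rho,\rho)=\kappa\,\bigl\|[\Pi,\sqrt\rho]\bigr\|_2^2+2\Tr(L\rho).
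    \end{equation}
\end{theorem}

The other two no-go results of~\cite{GJY26} also extend to arbitrary $f$.
Let
\[
    T_s(\rho,\sigma):=\inf_\gamma T_{P_-}(\rho\otimes\gamma,\sigma\otimes\gamma),
    \qquad
    \widetilde T_C(\rho,\sigma):=T_C(\rho^\top,\sigma)
\]
be the stabilized SWAP cost of M\"uller-Hermes~\cite{Mul22}, where $\gamma$
runs over finite-dimensional states, and the channel-induced
cost~\cite{DT21}.

\begin{corollary}[Stabilized and channel-induced costs]\label{cor:other}
    Let $f:\mathbb{R}\to[0,\infty)$ be any function.  If $d\geq3$ and
    $D=f\circ T_s$ is a metric, then \eqref{eq:snowflake} holds with
    $\alpha=\alpha_0$.  If $d\geq2$, then $f\circ\widetilde T_C$ is not a
    metric for any Hermitian $C$.
\end{corollary}

\subsection{Technique overview}

A connectedness argument shows that $C$ is separating whenever some function
of $T_C$ or $S_C$ is a metric.  To classify separating costs, we first mix a
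pure state $e$ with weight $\eps$ of a state $x\perp e$ or $y\perp e$.  A
coupling of the two mixtures can carry coherence of size $\sqrt\eps$ between
$e\otimes e$ and $x\otimes y$, and this term dominates the cost.  Positivity
of $S_C$ then forces the symmetric form
$(x,y)\mapsto\bra{x\otimes y}C\ket{e\otimes e}$ to have rank at most one on
$e^\perp$.  Since this holds for every $e$, unique factorization of
polynomials shows that, on the symmetric subspace and up to local terms,
$C=\pm(H\otimes\Id-\Id\otimes H)^2$ for a single observable $H$.

We next test $C$ near maximally mixed states.  A qubit test fixes the sign.  A
qutrit test shows that no three-dimensional compression of $H$ has three
distinct eigenvalues.  Otherwise, for a suitable state $\rho$ with
$\rho_{01}\rho_{12}\rho_{20}\notin\mathbb{R}$, it would be cheaper to couple
$\rho$ to its complex conjugate than to itself.  This leaves only
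\eqref{eq:classification}.

For each separating cost we then construct violations of the triangle
inequality whose relative size does not decay as the three states merge.  If
$\kappa=0$ or $d\geq4$, we adapt the diagonal construction
of~\cite{Mil26a,GJY26}.  If $d=3$ and $\kappa>0$, the projector term
penalizes that construction, and we use three noncommuting states near
$\Id/3$ instead.  The two short sides are served by nearly maximally
entangled couplings with opposite relative phases, which pay no more than the
self-cost for the projector term.  On the long side the two phases cancel and
an extra cost appears.  Finally, iterating these violations across scales
gives $f(t)\geq c\,t^\alpha$.

\subsection{Discussion}

\paragraph{Scope of the theorem.}
The assumption $d\geq3$ is necessary, because $\sqrt{T_{P_-}}$ is a metric on
qubits and gives finite length to smooth curves of pure states.  The
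conclusion cannot be replaced by the nonexistence of $f$: for a separating
cost, the indicator of $(0,\infty)$ gives the discrete metric.  We do not
claim that $\alpha_0$ is optimal.  For the debiased cost in dimension three,
our exponent $\alpha<1/2$ depends on $C$.

\paragraph{Distances with no coupling representation.}
Zhou, Yu, Ying, and Ying showed that the trace distance and the infidelity
are not bijective functions of any $T_C$~\cite{ZYYY22}.  Their argument uses
unitary invariance of the distance.  For $d\geq3$, Theorem~\ref{thm:main}
excludes every metric that has even one nonconstant curve of finite length,
and it allows debiasing.  This covers all norm distances, including the
quantum $W_1$ distance of~\cite{DMTL21}, and all geodesic distances of
Riemannian or Finsler metrics on the full-rank states.

\paragraph{The role of the coupling set.}
Wirth's theorem uses channel-induced couplings.  Miller recently proved that
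the square root of the SWAP cost becomes a metric when only separable
couplings are allowed~\cite{Mil26b}.  Both constructions change the feasible
set, and our results show that changing the cost operator, debiasing, and
rescaling cannot substitute for this.  T\'oth and Pitrik showed that the
standard and channel-induced costs agree on qubits for the quadratic cost of
one observable~\cite{TP26}.  The proof of Lemma~\ref{lem:three} shows that on
qutrits the two debiased costs can have opposite signs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and coupling costs}

We write $\Dens(\calH)$ for the set of states and use an orthonormal basis
$\ket0,\dots,\ket{d-1}$, with matrix units $E_{ij}=\ket i\!\bra j$.  Let $F$
be the SWAP operator, and put
\[
    P_\pm:=\frac{\Id\pm F}2,\qquad
    \ket{x\wedge y}:=\frac{x\otimes y-y\otimes x}{\sqrt2},\qquad
    \partial K:=K\otimes\Id-\Id\otimes K.
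\]
The operator $\partial K$ anticommutes with $F$, so it exchanges symmetric and
antisymmetric vectors.  For a matrix $M$, let
$\kket M:=\sum_{i,j}M_{ij}\ket{ij}$.  Then $F\kket M=\kket{M^\top}$ and
\begin{equation}\label{eq:vec}
    \Tr_B\kket M\bbra N=MN^\dagger,\qquad
    \Tr_A\kket M\bbra N=M^\top\overline N,\qquad
    \partial K\kket M=\kket{KM-MK^\top}.
\end{equation}
We identify a unit vector with the corresponding pure state.

Three elementary facts will be used without comment.  Adding a \emph{local
term} $L\otimes\Id+\Id\otimes L$ to $C$ does not change $S_C$.  If one
marginal is pure, the only coupling is the product state.  Finally, a coupling
is supported on the tensor product of the supports of its marginals.  Costs
between states on a subspace $\calK$ are therefore computed by the compression
of $C$ to $\calK\otimes\calK$, and compressions of admissible or separating
costs are again admissible or separating; see~\cite[Lemma~3.2]{GJY26}.

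The next lemma is standard (see~\cite{CEFZ23}), and we include a proof.

\begin{lemma}\label{lem:basic}
    The function $T_C$ is jointly convex and continuous, and
    $\|\rho-\sigma\|_1^2\leq16\,T_{P_-}(\rho,\sigma)$.
\end{lemma}

\begin{proof}
    Mixing couplings gives convexity, and compactness gives lower
    semicontinuity.  Let $(\rho_n,\sigma_n)\to(\rho,\sigma)$ and
    $\omega\in\Gamma(\rho,\sigma)$.  Let $A_n$ be $\rho_n^{1/2}\rho^{-1/2}$,
    with the inverse taken on the support, divided by its norm if that
    exceeds one.  Define $B_n$ from $\sigma_n,\sigma$ in the same way.  These
    contractions converge to the support projectors.  Thus
    $(A_n\otimes B_n)\omega(A_n\otimes B_n)^\dagger\to\omega$, and its
    marginals are dominated by $\rho_n$ and $\sigma_n$.  The two deficits have
    the same trace $\delta_n\to0$.  If $\delta_n>0$, add their tensor product
    divided by $\delta_n$.  This gives couplings of $\rho_n,\sigma_n$ that
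    converge to $\omega$, which proves upper semicontinuity.

    For Hermitian $K$ with $\|K\|\leq1$, the Cauchy--Schwarz inequality gives
    \[
        \Tr K(\rho-\sigma)=2\operatorname{Re}\Tr(\partial K\,P_-\,\omega)
        \leq4\sqrt{\Tr(P_-\omega)}.
    \]
    Optimizing over $K$ and $\omega$ proves the last claim.
\end{proof}

\subsection{Quadratic costs and skew information}

For Hermitian $H$, let
\[
    I_H(\rho):=\bigl\|[H,\sqrt\rho]\bigr\|_2^2
    =2\Tr(\rho H^2)-2\Tr(\sqrt\rho H\sqrt\rho H).
\]
This is twice the Wigner--Yanase skew information, which is convex in
$\rho$~\cite{WY63}.  In an eigenbasis of $\rho$ we have
$[H,\rho]_{ij}=(\sqrt{\lambda_i}+\sqrt{\lambda_j})[H,\sqrt\rho]_{ij}$.  Hence,
for qutrits,
\begin{equation}\label{eq:skew-expansion}
    I_H(\rho)=\bigl(\tfrac34+o(1)\bigr)\,\|[H,\rho]\|_2^2
    \qquad\text{as }\rho\to\Id/3.
\end{equation}
The following bound is due to De Palma and Trevisan~\cite{DT21}.  We restate
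it for standard couplings.

\begin{lemma}[Skew-information bound]\label{lem:skew}
    For all states,
    $T_{(\partial H)^2}(\rho,\sigma)\geq\frac12I_H(\rho)+\frac12I_H(\sigma)$.
    If $H$ is real, then $\kket{\sqrt\rho}$ couples $\rho$ to
    $\overline\rho$, and its $(\partial H)^2$-cost is
    $I_H(\rho)=I_H(\overline\rho)$.
\end{lemma}

\begin{proof}
    The second claim follows from \eqref{eq:vec}.  For the first, choose a
    basis in which $H$ is real.  By convexity of $I_H$, it suffices to treat a
    pure coupling $\kket M$.  A singular value decomposition
    $M=\sum_is_i\ket{u_i}\!\bra{v_i}$ gives
    \[
        2\bbra MH\otimes H\kket M
        =2\sum_{i,j}s_is_j\bra{u_i}H\ket{u_j}\bra{v_j}H\ket{v_i}
        \leq\Tr(\sqrt\rho H\sqrt\rho H)+\Tr(\sqrt\sigma H\sqrt\sigma H).
    \]
    Now expand $(\partial H)^2$.
\end{proof}

We will combine this with the usual tridiagonalization argument.

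\begin{lemma}[Real forms]\label{lem:real}
    Let $e$ be a unit vector.  Each state has real entries in some
    orthonormal basis beginning with $e$.  The same holds for the
    coefficients of each vector in $\wedge^2\calH$.
\end{lemma}

\begin{proof}
    We use induction on $d$, the case $d=1$ being trivial.  Write the vector
    as $\ket{e\wedge y}+a'$ with $y\perp e$ and $a'\in\wedge^2(e^\perp)$.
    Choose a unit vector $e'\perp e$ with $y=\|y\|e'$, and apply the induction
    hypothesis to $a'$ and $e'$.  For a state $\rho$, let $y$ be the component
    of $\rho e$ orthogonal to $e$, and argue in the same way with the
    compression of $\rho$ to $e^\perp$.
\end{proof}

\subsection{A lower bound near the maximally mixed state}

The next lemma is a second-order form of weak duality.

\begin{lemma}\label{lem:tangent}
    Let $d=3$, $C\succeq0$, and $\calN=\ker C$, and let $C^{-1}$ be the
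    inverse of $C$ on $\calN^\perp$.  Let $K,K'$ be traceless Hermitian
    operators such that $W=K\otimes\Id+\Id\otimes K'$ maps $\calN$ into
    $\calN^\perp$.  If $\rho_\eps=\frac13(\Id+\eps X)+o(\eps)$ and
    $\sigma_\eps=\frac13(\Id+\eps Y)+o(\eps)$ are states, then
    \begin{equation}\label{eq:tangent}
        \liminf_{\eps\downarrow0}\frac{T_C(\rho_\eps,\sigma_\eps)}{\eps^2}
        \geq\frac13\Tr(KX+K'Y)-\sup_n\bra nWC^{-1}W\ket n.
    \end{equation}
    Here $n$ ranges over the unit vectors of $\calN\otimes\mathbb{C}^9$ with
    both qutrit marginals equal to $\Id/3$.
\end{lemma}

\begin{proof}
    Assume the left side is finite, and pass to a sequence attaining it.
    Purify optimal couplings as $\psi_\eps=n_\eps+\eps m_\eps$, with
    $n_\eps\in\calN\otimes\mathbb{C}^9$ and
    $m_\eps\in\calN^\perp\otimes\mathbb{C}^9$.  The cost is
    $\eps^2\bra{m_\eps}C\ket{m_\eps}$, so $m_\eps$ is bounded.  Along a
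    subsequence, $n_\eps\to n$ and $m_\eps\to m$, and $n$ has marginals
    $\Id/3$.  Since $\bra{n_\eps}W\ket{n_\eps}=0$,
    \[
        \frac13\Tr(KX+K'Y)=\lim\frac{\bra{\psi_\eps}W\ket{\psi_\eps}}\eps
        =2\operatorname{Re}\bra nW\ket m
        \leq\bra mC\ket m+\bra nWC^{-1}W\ket n.\qedhere
    \]
\end{proof}

\section{Classification of separating costs}\label{sec:classification}

We prove Theorem~\ref{thm:classification} by imposing positivity of $S_C$ on
several families of pairs, each of which narrows the form of $C$.

\subsection{Exchange symmetry and self-couplings}

\begin{lemma}\label{lem:swap}
    A separating cost commutes with $F$.
\end{lemma}

\begin{proof}
    For orthonormal $\psi,x$ and $\phi_t=(\psi+tx)/\sqrt{1+t^2}$, expanding
    the three product costs gives
    \[
        S_C(\psi,\phi_t)
        =\sqrt2\,t\operatorname{Re}\bra{\psi\wedge x}C\ket{\psi\otimes\psi}+O(t^2).
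    \]
    The phase of $x$ is arbitrary, so
    $\bra{\psi\wedge x}C\ket{\psi\otimes\psi}=0$.  This identity extends to
    all vectors $\psi,x$.  Replace $\psi$ by $\psi+zy$ and take the
    coefficient of $\overline z$ to obtain
    $\bra{y\wedge x}C\ket{\psi\otimes\psi}=0$.  Thus $P_-CP_+=0$.
\end{proof}

\begin{lemma}[Symmetric self-couplings]\label{lem:self}
    If $C$ is separating, every state has an optimal self-coupling supported
    on $\Sym^2(\calH)$.
\end{lemma}

\begin{proof}
    Let $\calO(\rho)$ be the set of optimal self-couplings of $\rho$ that
    commute with $F$.  It is convex, and nonempty by Lemma~\ref{lem:swap}.
    For $\omega\in\calO(\rho)$, put $\omega_\pm=P_\pm\omega P_\pm$.  The two
    marginals of $\omega_\pm$ coincide, and we call them $\rho_\pm$.

    We claim that $\rho_+\rho_-=0$.  Take $\kket M$ in the range of
    $\omega_+$ and $\kket A$ in the range of $\omega_-$.  For small
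    $z\in\mathbb{C}$, the operator
    $\omega+z\kket M\bbra A+\overline z\kket A\bbra M$ is a state with the
    same cost as $\omega$.  By \eqref{eq:vec}, its marginals are
    $\rho+\Delta$ and $\rho-\Delta$, where
    $\Delta=zMA^\dagger+\overline zAM^\dagger$.  Convexity of the self-cost
    gives $S_C(\rho+\Delta,\rho-\Delta)\leq0$, so $\Delta=0$ for all small
    $z$.  Hence $MA^\dagger=0$.  As $M$ is symmetric and $A$ is
    antisymmetric, complex conjugation gives $M^\dagger A=0$.  The claim
    follows because $\rho_+$ is a sum of terms $MM^\dagger$ and $\rho_-$ is a
    sum of terms $AA^\dagger$.

    Suppose that $\omega_-\neq0$, and let $\nu=\rho_-/\Tr\rho_-$.  Then
    $\omega_-/\Tr\omega_-\in\calO(\nu)$, since otherwise we could improve
    $\omega$.  Choose a unit vector $e$ in the support of $\nu$, and set
    \[
        \nu_t=(1-t)\nu+t\proj e,\qquad 0\leq t\leq\tfrac23.
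    \]
    The nonzero eigenvalues of these states are bounded below by some
    $\delta>0$.  By the claim, every $\omega'\in\calO(\nu_t)$ satisfies either
    $\Tr\omega'_+=0$ or $\Tr\omega'_+\geq\delta$.  Since $\calO(\nu_t)$ is
    convex, only one alternative occurs for each $t$.  Each alternative holds
    on a closed set of $t$, by compactness and Lemma~\ref{lem:basic}.  The
    first holds at $t=0$, hence also at $t=2/3$.  But
    $\proj e\otimes\Id+\Id\otimes\proj e\preceq\Id$ on $\wedge^2\calH$, so the
    marginal of an antisymmetric state gives $e$ weight at most $1/2$.  This
    is a contradiction.
\end{proof}

\subsection{A rank-one condition at pure states}

For $e\neq0$ and $x,y\in e^\perp$, define
$M_e(x,y):=\bra{x\otimes y}C\ket{e\otimes e}$.  This form is conjugate-linear
in each argument, and it is symmetric when $C$ commutes with $F$.

\begin{lemma}\label{lem:rank}
    If $C$ is separating, then $M_e$ has rank at most one for every $e$.
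\end{lemma}

\begin{proof}
    Let $e,x,y$ be unit vectors with $x,y\perp e$, and put
    $\rho_x=(1-\eps)\proj e+\eps\proj x$.  Write
    $\omega\in\Gamma(\rho_x,\rho_y)$ in the orthonormal basis $ee,ey,xe,xy$.
    Its last three diagonal entries are at most $\eps$.  By positivity, all
    entries not involving $ee$ have modulus at most $\eps$, and
    $\abs{\omega_{ee,xy}}\leq\sqrt\eps$.  The marginal constraints give
    $\omega_{ee,xe}=-\omega_{ey,xy}$ and $\omega_{ee,ey}=-\omega_{xe,xy}$, so
    these entries are $O(\eps)$ as well.  This proves the lower bound in
    \[
        T_C(\rho_x,\rho_y)=\bra{ee}C\ket{ee}-2\sqrt\eps\,\abs{M_e(x,y)}+O(\eps).
    \]
    The coupling $\sqrt{1-\eps}\ket{ee}+z\sqrt\eps\ket{xy}$, with a suitable
    phase $z$, gives the upper bound.  Therefore
    \begin{equation}\label{eq:pure-expansion}
        S_C(\rho_x,\rho_y)
        =\sqrt\eps\,\bigl(\abs{M_e(x,x)}+\abs{M_e(y,y)}-2\abs{M_e(x,y)}\bigr)+O(\eps).
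    \end{equation}
    If $M_e$ has rank at least two, there are $u,v$ with
    $M_e(u,u)=M_e(v,v)=1$ and $M_e(u,v)=0$.  Taking $x,y$ proportional to
    $u\pm\ii v$ makes \eqref{eq:pure-expansion} negative for small $\eps$.
\end{proof}

\begin{remark}[Position and momentum]
    The expansion \eqref{eq:pure-expansion} involves only three levels.  It
    thus applies to the cost $(\partial Q)^2+(\partial P)^2$ of Golse, Mouhot,
    and Paul~\cite{GMP16} on $L^2(\mathbb{R})$, with $\hbar=1$.  For the
    number states $e=\ket1$, $x=\ket0$, $y=\ket2$, the debiased cost is
    $-4\sqrt{2\eps}+O(\eps)$, which is negative.
\end{remark}

The next lemma turns the pointwise rank condition into a formula for $C$.

\begin{lemma}[A single observable]\label{lem:algebra}
    Let $d\geq3$.  Suppose that $C$ is Hermitian, commutes with $F$, and has
    $\operatorname{rank}M_e\leq1$ for all $e$.  Then there are a sign
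    $\varsigma\in\{1,-1\}$ and Hermitian operators $H,L,C_0$ such that
    \begin{equation}\label{eq:single}
        C=C_0+\varsigma(\partial H)^2+L\otimes\Id+\Id\otimes L,
        \qquad C_0P_+=0.
    \end{equation}
\end{lemma}

\begin{proof}
    For a row vector $\xi$ and a column vector $e$, consider the polynomial
    $p(\xi,e):=(\xi\otimes\xi)C(e\otimes e)$.  Since $C$ is Hermitian,
    \begin{equation}\label{eq:hermitian}
        p(\xi,e)=\overline{p(e^\dagger,\xi^\dagger)}.
    \end{equation}

    \smallskip
    \noindent\emph{Factorization.}
    For $e\neq0$, the rows $\xi^{ij}=e_i\bra j-e_j\bra i$ span
    $\{\xi:\xi e=0\}$.  The symmetric matrix
    \[
        \Omega_{ij,kl}(e):=(\xi^{ij}\otimes\xi^{kl})C(e\otimes e)
    \]
    has entries that are homogeneous quartic polynomials in $e$, and all its
    $2\times2$ minors vanish.  If $\Omega=0$, then \eqref{eq:square} below
    holds with $G=0$.  Otherwise, let $w=(w_{ij})$ be a nonzero column of
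    $\Omega$ divided by the greatest common divisor of its entries.  Then
    $\Omega=h\,ww^\top$ for a homogeneous rational function $h$.  A prime
    factor of the reduced denominator of $h$ would divide every $w_{ij}^2$.
    Hence $h$ is a polynomial.

    The entries of $w$ inherit from the rows $\xi^{ij}$ the relations
    $w_{ij}=-w_{ji}$ and $e_iw_{jk}+e_jw_{ki}+e_kw_{ij}=0$, that is,
    $e\wedge w=0$.  The Koszul complex given by exterior multiplication by $e$
    over $\mathbb{C}[e_0,\dots,e_{d-1}]$ is exact in every exterior degree
    below $d$~\cite[Chapter~17]{Eis95}.  Since $d\geq3$, there is a
    homogeneous polynomial vector $v$ with
    $w_{ij}=e_iv_j-e_jv_i=\xi^{ij}v$.  Thus
    \[
        p(\xi,e)=h(e)\bigl(\xi v(e)\bigr)^2\quad\text{whenever }\xi e=0,
        \qquad \deg h+2\deg v=2.
    \]

    Suppose that $v$ is constant.  By \eqref{eq:hermitian},
    $h(e)(\xi v)^2=\overline{h(\xi^\dagger)}(v^\dagger e)^2$ whenever
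    $\xi e=0$.  If $v\notin\operatorname{span}\{e,e'\}$, choose $\xi$ with
    $\xi e=\xi e'=0$ and $\xi v=1$.  This gives
    $h(e)(v^\dagger e')^2=h(e')(v^\dagger e)^2$.  Such pairs $(e,e')$ are
    dense because $d\geq3$, so $h$ is a multiple of $(v^\dagger e)^2$.  If $v$
    is not constant, then $v$ is linear and $h$ is constant.  In both cases
    there is a matrix $G$ with
    \begin{equation}\label{eq:square}
        p(\xi,e)=(\xi Ge)^2\quad\text{whenever }\xi e=0.
    \end{equation}

    \smallskip
    \noindent\emph{Hermitian form.}
    Subtracting a multiple of the identity, we may take $G$ traceless.  By
    \eqref{eq:hermitian}, the product
    $\bigl(\xi(G-G^\dagger)e\bigr)\bigl(\xi(G+G^\dagger)e\bigr)$ vanishes when
    $\xi e=0$.  The polynomial $\xi e$ is irreducible, so it divides one of
    the factors by the Nullstellensatz.  Hence one of $G\mp G^\dagger$ is
    scalar, and therefore zero.  We can thus write
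    $(\xi Ge)^2=-2\varsigma(\xi He)^2$ with $H$ Hermitian and
    $\varsigma=\pm1$.

    Since
    $(\xi\otimes\xi)(\partial H)^2(e\otimes e)=2(\xi e)(\xi H^2e)-2(\xi He)^2$,
    the polynomial associated with $C-\varsigma(\partial H)^2$ vanishes when
    $\xi e=0$.  It therefore equals $2(\xi e)(\xi Le)$ for a matrix $L$, which
    is Hermitian by \eqref{eq:hermitian}.  Define $C_0$ by the first equation
    in \eqref{eq:single}.  Its associated polynomial is zero, so
    $P_+C_0P_+=0$.  As $C_0$ commutes with $F$, we obtain $C_0P_+=0$.
\end{proof}

\subsection{Obstructions near maximally mixed states}

In this subsection $C=C_0+\varsigma(\partial H)^2$ is separating, with
$C_0P_+=0$.  We do not yet know that $C_0$ is positive.  Nevertheless,
Lemma~\ref{lem:self} gives
\begin{equation}\label{eq:self-lower}
    T_C(\rho,\rho)\geq T_{\varsigma(\partial H)^2}(\rho,\rho).
\end{equation}

\begin{lemma}\label{lem:sign}
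    If $H$ is not scalar, then $\varsigma=1$.
\end{lemma}

\begin{proof}
    Suppose that $\varsigma=-1$.  Let $\ket0,\ket1$ be eigenvectors of $H$
    whose eigenvalues satisfy $w:=(h_0-h_1)^2>0$, and let
    $\rho_t=(\frac12+t)E_{00}+(\frac12-t)E_{11}$.  For $t>0$, a self-coupling
    of $\rho_{\pm t}$ puts total weight at most $1-2t$ on $\ket{01}$ and
    $\ket{10}$.  By \eqref{eq:self-lower}, both self-costs are at least
    $-w(1-2t)$.  The vector $\sqrt{1/2+t}\,\ket{01}+\sqrt{1/2-t}\,\ket{10}$
    couples $\rho_t$ to $\rho_{-t}$.  Its antisymmetric part has norm $O(t)$,
    so its cost is $-w+O(t^2)$.  Hence
    $S_C(\rho_t,\rho_{-t})\leq-2wt+O(t^2)<0$ for small $t$.
\end{proof}

\begin{lemma}[No three distinct eigenvalues]\label{lem:three}
    If $d=3$ and $\varsigma=1$, then $H$ has a repeated eigenvalue.
\end{lemma}

\begin{proof}
    Suppose that $H=\diag(h_0,h_1,h_2)$ with $w_{ij}:=(h_i-h_j)^2>0$ for
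    $i\neq j$.  For $\eta>0$, set
    \[
        X=E_{01}+E_{10}+E_{12}+E_{21}+\ii\eta(E_{02}-E_{20}),
        \qquad \rho_\eps=\tfrac13(\Id+\eps X).
    \]
    Since $\sqrt{\rho_\eps}=(\Id+\eps X/2)/\sqrt3+O(\eps^2)$, the
    antisymmetric part of $\kket{\sqrt{\rho_\eps}}$ has squared norm
    $\eps^2\eta^2/6+o(\eps^2)$.  Lemma~\ref{lem:skew} and
    \eqref{eq:skew-expansion} give
    \begin{equation}\label{eq:conjugate-upper}
        \limsup_{\eps\downarrow0}\frac{T_C(\rho_\eps,\overline{\rho_\eps})}{\eps^2}
        \leq\frac{w_{01}+w_{12}}6+\frac{w_{02}+\|C_0\|}6\,\eta^2.
    \end{equation}

    To bound the self-cost, apply Lemma~\ref{lem:tangent} to the cost
    $(\partial H)^2$, whose kernel is spanned by the vectors $\ket{jj}$.  Fix
    $k>0$ with $32k^2\leq w_{02}\min\{w_{01},w_{12}\}$, and take
    \[
        K=K'=\frac{w_{01}}4(E_{01}+E_{10})+\frac{w_{12}}4(E_{12}+E_{21})
        +\ii k(E_{02}-E_{20}).
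    \]
    The first term on the right of \eqref{eq:tangent} is
    $\frac13(w_{01}+w_{12})+\frac43k\eta$.  Each allowed vector has the form
    $n=3^{-1/2}\sum_j\ket{jj}\otimes u_j$ with unit vectors $u_j$, and
    \[
        Wn=\frac1{\sqrt3}\sum_{i<j}(\ket{ij}+\ket{ji})\otimes(K_{ij}u_j+K_{ji}u_i).
    \]
    The quantity under the supremum in \eqref{eq:tangent} is therefore
    \[
        \frac23\left(\frac{w_{01}}{16}\|u_0+u_1\|^2+\frac{w_{12}}{16}\|u_1+u_2\|^2
        +\frac{k^2}{w_{02}}\|u_0-u_2\|^2\right)\leq\frac{w_{01}+w_{12}}6.
    \]
    Here we used $\|u_i+u_j\|^2=4-\|u_i-u_j\|^2$ and
    $\|u_0-u_2\|^2\leq2\|u_0-u_1\|^2+2\|u_1-u_2\|^2$.  Together with
    \eqref{eq:self-lower}, this yields
    \[
        \liminf_{\eps\downarrow0}\frac{T_C(\rho_\eps,\rho_\eps)}{\eps^2}
        \geq\frac{w_{01}+w_{12}}6+\frac43k\eta.
    \]
    Using $\overline K$ gives the same bound for $\overline{\rho_\eps}$.  For
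    small $\eta$, this bound exceeds the right side of
    \eqref{eq:conjugate-upper}.  Then
    $S_C(\rho_\eps,\overline{\rho_\eps})<0$ for small $\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
    \emph{Necessity.}
    Lemmas~\ref{lem:swap}, \ref{lem:rank}, and~\ref{lem:algebra} give
    \eqref{eq:single}, and we discard the local term.  By
    Lemma~\ref{lem:sign}, we may take $\varsigma=1$.  The compression of
    $(\partial H)^2$ to $\calK\otimes\calK$ equals $(\partial H_\calK)^2$ up
    to a local term, where $H_\calK$ is the compression of $H$.  By
    Lemma~\ref{lem:three}, every three-dimensional compression of $H$ has a
    repeated eigenvalue.

    In particular, $H$ has at most two distinct eigenvalues.  Suppose that it
    has two, whose eigenspaces contain orthonormal pairs $x,x'$ and $y,y'$.
    Then its compression to $\operatorname{span}\{x,y,x'+y'\}$ has three
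    distinct eigenvalues, which is impossible.  So $H$ is a real combination
    of $\Id$ and a rank-one projector $\Pi$, and
    $(\partial H)^2=\kappa(\partial\Pi)^2$ with $\kappa\geq0$.

    It remains to show that $C_0$ is positive definite on $\wedge^2\calH$.
    Given a nonzero antisymmetric vector, Lemma~\ref{lem:real} provides a
    basis in which $\Pi=E_{00}$ and the vector is $\kket A$ with $A$ real.
    For small $\eps>0$, the matrix
    $R=(\Id+\ii\eps A)/\|\Id+\ii\eps A\|_2$ is positive definite, and
    $\rho=R^2$ differs from $\overline\rho$.  By \eqref{eq:self-lower} and
    Lemma~\ref{lem:skew}, both self-costs are at least $\kappa I_\Pi(\rho)$.
    The coupling $\kket R$ costs $\kappa I_\Pi(\rho)+\bbra RC_0\kket R$.
    Thus
    \[
        0<S_C(\rho,\overline\rho)\leq\bbra RC_0\kket R
        =\frac{\eps^2\bbra AC_0\kket A}{\|\Id+\ii\eps A\|_2^2}.
    \]

    \smallskip
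    \noindent\emph{Sufficiency.}
    Let $C$ have the form \eqref{eq:classification}.  The local term adds
    $\Tr L(\rho+\sigma)$ to the cost, so we may assume $L=0$.
    Lemma~\ref{lem:skew} gives
    \[
        T_C(\rho,\sigma)\geq T_{C_0}(\rho,\sigma)
        +\frac\kappa2I_\Pi(\rho)+\frac\kappa2I_\Pi(\sigma).
    \]
    By Lemma~\ref{lem:real}, there is a basis in which $\Pi$ and $\rho$ are
    both real.  In this basis $\kket{\sqrt\rho}$ is a symmetric self-coupling
    of cost $\kappa I_\Pi(\rho)$.  This proves \eqref{eq:self-cost}, and hence
    $S_C\geq T_{C_0}$.  Since $C_0$ dominates a positive multiple of $P_-$,
    Lemma~\ref{lem:basic} gives $c>0$ with
    \begin{equation}\label{eq:quadratic-lower}
        S_C(\rho,\sigma)\geq c\,\|\rho-\sigma\|_1^2.
    \end{equation}
    Finally, $S_C$ is symmetric because $C$ commutes with $F$.
\end{proof}

\section{Triangle violations at every small scale}\label{sec:shortcuts}

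A single counterexample constrains $f$ at only three points.  To treat
arbitrary $f$, we need a counterexample at each scale.

\begin{definition}[Shortcuts]\label{def:shortcuts}
    Let $\alpha>0$.  A semidistance $S$ has \emph{$\alpha$-shortcuts} if there
    are $\theta_1,\theta_2\in(0,1)$ with
    $\theta_1^\alpha+\theta_2^\alpha\leq1$ such that, for every sufficiently
    small $s>0$, some states $\rho,\sigma,\tau$ satisfy
    \[
        S(\rho,\tau)=s,\qquad S(\rho,\sigma)\leq\theta_1s,\qquad
        S(\sigma,\tau)\leq\theta_2s.
    \]
\end{definition}

\subsection{Admissible qutrit costs}

We use two known reductions.  By~\cite[Lemma~3.3]{GJY26}, every admissible
qutrit cost has the form $C=\sum_{i<j}c_{ij}\proj{i\wedge j}$ in a suitable
orthonormal basis, with all $c_{ij}>0$.  For such a cost and probability
vectors $p,q$,
\begin{equation}\label{eq:diagonal}
    2\,T_C(\diag p,\diag q)
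    =\min_\gamma\sum_{i<j}c_{ij}\bigl(\sqrt{\gamma_{ij}}-\sqrt{\gamma_{ji}}\bigr)^2,
\end{equation}
where $\gamma$ ranges over the nonnegative matrices with row sums $p$ and
column sums $q$; see~\cite[Proposition~1]{Mil26a}
and~\cite[Lemma~3.4]{GJY26}.  The couplings below follow the pattern
of~\cite[Proposition~3.6]{GJY26}.  We use different masses, and one level
serves as a reservoir so that the triple can be scaled down.

\begin{proposition}\label{prop:admissible}
    If $C$ is an admissible qutrit cost, then $T_C$ has $\alpha_0$-shortcuts
    consisting of commuting states.
\end{proposition}

\begin{proof}
    Order the basis so that $b:=c_{12}$ is the smallest weight, and put
    $a:=c_{01}$.  For $0<\eps\leq10^{-3}$, let
    \begin{align*}
        \rho&=\diag(1-325\eps,\ 325\eps,\ 0),\\
        \sigma&=\diag(1-290\eps,\ 289\eps,\ \eps),\\
        \tau&=\diag(1-290\eps,\ \eps,\ 289\eps).
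    \end{align*}
    In each coupling below, the unlisted mass is placed at $\gamma_{00}$.  For
    $(\rho,\sigma)$, take
    $(\gamma_{10},\gamma_{01},\gamma_{12})=\eps(324,289,1)$.  For
    $(\sigma,\tau)$, take $(\gamma_{12},\gamma_{21})=\eps(289,1)$.  By
    \eqref{eq:diagonal},
    \[
        2\,T_C(\rho,\sigma)\leq(a+b)\eps,\qquad 2\,T_C(\sigma,\tau)\leq256\,b\eps.
    \]
    Every classical coupling for $(\rho,\tau)$ has the form
    \[
        (\gamma_{02},\gamma_{11},\gamma_{12},\gamma_{01},\gamma_{10})
        =\eps\,(u,\ v,\ 289-u,\ 1-v,\ 36+u-v)
    \]
    with $0\leq u\leq289$ and $0\leq v\leq1$.  Its objective, divided by
    $\eps$, is
    \[
        289b+(c_{02}-b)u+a\bigl(\sqrt{36+u-v}-\sqrt{1-v}\bigr)^2.
    \]
    Since $\sqrt{36-v}-\sqrt{1-v}=35/(\sqrt{36-v}+\sqrt{1-v})\geq5$, the
    minimum is attained at $u=v=0$.  Hence
    $2\,T_C(\rho,\tau)=(25a+289b)\eps$.

    With $x=a/b\geq1$, take $\theta_1=(x+1)/(25x+289)$ and
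    $\theta_2=256/(25x+289)$.  We must check that
    \[
        (25x+289)^{\alpha_0}-(x+1)^{\alpha_0}\geq256^{\alpha_0}.
    \]
    Equality holds at $x=1$ by \eqref{eq:alpha0}.  The left side has positive
    derivative for $x\geq1$, because
    \[
        \left(\frac{25x+289}{x+1}\right)^{1-\alpha_0}\leq157^{3/5}<25.\qedhere
    \]
\end{proof}

\subsection{Qutrit costs with a projector term}

\begin{proposition}\label{prop:projector}
    Let $d=3$ and $C=C_0+\kappa(\partial\Pi)^2$, where $C_0$ is admissible,
    $\Pi$ is a rank-one projector, and $\kappa>0$.  Then $S_C$ has
    $\alpha$-shortcuts for some $\alpha<1/2$.
\end{proposition}

\begin{proof}
    Write $\Pi=E_{00}$ and $\calK=\ker\Pi$.  The operator $(\partial\Pi)^2$ is
    the projector onto $(\ket0\otimes\calK)\oplus(\calK\otimes\ket0)$.  Hence
    $C$ is positive definite on $\wedge^2\calH$, and
    \[
        \calN:=\ker C=\mathbb{C}\ket{00}\oplus\Sym^2(\calK).
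    \]
    For an orthonormal basis $\ket1,\ket2$ of $\calK$, put
    \begin{gather*}
        \phi_1=\ket{1\wedge0},\qquad\phi_2=\ket{0\wedge2},\qquad\phi_3=\ket{1\wedge2},\\
        X_j=E_{0j}+E_{j0},\qquad Z=E_{11}-E_{22},\qquad
        g=\bra{\phi_3}C^{-1}\ket{\phi_3}^{-1}.
    \end{gather*}
    The vector $\phi_3$ depends on this basis only through a phase.

    \smallskip
    \noindent\emph{Choice of parameters.}
    We choose the basis and two numbers $p,q\geq0$ with $\eta:=p+q>0$.
    \begin{itemize}
        \item[(A)] Suppose that $\phi_3$ is not an eigenvector of $C$.  Then
        $gC^{-1}\phi_3=\phi_3+\ket{0\wedge y}$ with $0\neq y\in\calK$.  Take
        $\ket2=y/\|y\|$, choose $\ket1$ so that $\phi_3$ is unchanged, and set
        $p=0$ and $q=\|y\|$.
        \item[(B)] Suppose that $\phi_3$ is an eigenvector of $C$.  Choose the
        basis so that $C\phi_1=a\phi_1$ and $C\phi_2=b\phi_2$.  Put
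        $m=ab/(a+b)$, and set $p=m\eta/a$ and $q=m\eta/b$, where $\eta>0$ is
        so small that $6m^4\eta^4/(a^2g)\leq\kappa\eta^2/3$.
    \end{itemize}
    Let $v_\pm=\pm p\phi_1+q\phi_2+\phi_3$.  The number
    $\Lambda:=\bra{v_\pm}C\ket{v_\pm}$ does not depend on the sign.  It equals
    $g$ in case (A) and $g+m\eta^2$ in case (B).  These parameters stay fixed
    as $\eps\downarrow0$.

    \smallskip
    \noindent\emph{Two pure couplings.}
    Define the real matrices
    \begin{align*}
        U_\pm&=\pm E_{00}+E_{12}+E_{21},\\
        A_\pm&=\pm p(E_{10}-E_{01})+q(E_{02}-E_{20})+E_{12}-E_{21},\\
        B_\pm&=\tfrac\eta2(X_1\pm X_2),
    \end{align*}
    and let $\psi_\pm$ be the normalization of
    $\kket{U_\pm+\eps A_\pm+\eps B_\pm}$.  Before normalization, the squared
    norm is $3+O(\eps^2)$.  We have $\kket{U_\pm}\in\calN$,
    $\kket{A_\pm}=\sqrt2\,v_\pm$, $C\kket{B_\pm}=\kappa\kket{B_\pm}$, and
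    $\|B_\pm\|_2=\eta$.  Therefore
    \begin{equation}\label{eq:short-cost}
        \bra{\psi_\pm}C\ket{\psi_\pm}=\frac{\eps^2}3(2\Lambda+\kappa\eta^2)+o(\eps^2).
    \end{equation}
    Matrix multiplication gives
    \[
        A_\pm U_\pm-U_\pm A_\pm=\eta(X_1\mp X_2)+2Z,
        \qquad
        B_\pm U_\pm+U_\pm B_\pm=\eta(X_2\pm X_1).
    \]
    By \eqref{eq:vec}, the first expression enters the two marginals with
    opposite signs, and the second enters with the same sign.  Up to
    $O(\eps^2)$, the marginals $(\rho',\sigma')$ of $\psi_+$ and
    $(\sigma'',\tau')$ of $\psi_-$ are thus
    \begin{align*}
        \rho'&=\tfrac13\bigl(\Id+2\eps(\eta X_1+Z)\bigr),&
        \sigma'&=\tfrac13\bigl(\Id+2\eps(\eta X_2-Z)\bigr),\\
        \sigma''&=\tfrac13\bigl(\Id+2\eps(\eta X_2+Z)\bigr),&
        \tau'&=\tfrac13\bigl(\Id-2\eps(\eta X_1+Z)\bigr).
    \end{align*}

    \smallskip
    \noindent\emph{The pairs $(\rho,\sigma)$ and $(\sigma,\tau)$.}
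    We make the two middle states agree exactly by a small admixture.  Put
    $\lambda=\sqrt\eps$ and
    \[
        \nu_\pm=\frac\Id3\pm\frac{1-\lambda}{2\lambda}(\sigma''-\sigma').
    \]
    Since $\sigma''-\sigma'=\frac43\eps Z+O(\eps^2)$ and $[\Pi,Z]=0$, these
    are states for small $\eps$, they tend to $\Id/3$, and
    $[\Pi,\nu_\pm]=O(\eps^{3/2})$.  By \eqref{eq:self-cost} and
    \eqref{eq:skew-expansion}, $T_C(\nu_\pm,\nu_\pm)=O(\eps^3)$.  Define
    \begin{gather*}
        \rho=(1-\lambda)\rho'+\lambda\nu_+,\qquad
        \tau=(1-\lambda)\tau'+\lambda\nu_-,\\
        \sigma=(1-\lambda)\sigma'+\lambda\nu_+=(1-\lambda)\sigma''+\lambda\nu_-.
    \end{gather*}
    With $X=2\eta X_1+4Z$, we have, up to $o(\eps)$,
    \[
        \rho=\tfrac13(\Id+\eps X),\qquad
        \sigma=\tfrac13(\Id+2\eps\eta X_2),\qquad
        \tau=\tfrac13(\Id-\eps X).
    \]
    By \eqref{eq:self-cost} and \eqref{eq:skew-expansion}, each of the three
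    self-costs is $\frac23\kappa\eta^2\eps^2+o(\eps^2)$.  Joint convexity and
    \eqref{eq:short-cost} now give
    \begin{equation}\label{eq:short-sides}
        \max\{S_C(\rho,\sigma),S_C(\sigma,\tau)\}
        \leq\frac{\eps^2}3(2\Lambda-\kappa\eta^2)+o(\eps^2).
    \end{equation}

    \smallskip
    \noindent\emph{The pair $(\rho,\tau)$.}
    Apply Lemma~\ref{lem:tangent} with $K=-K'=kX_1+gZ$, where $k$ is real.
    The operator $W=\partial K$ maps $\calN$ into
    $\wedge^2\calH\subseteq\calN^\perp$.  The first term on the right of
    \eqref{eq:tangent} is $\frac83k\eta+\frac{16}3g$.  Each allowed vector has
    the form
    \[
        n=\frac1{\sqrt3}\Bigl(\sum_{j=0}^2\ket{jj}\otimes u_j
          +(\ket{12}+\ket{21})\otimes u\Bigr),
        \qquad\|u_0\|=1,\quad\|u_1\|^2+\|u\|^2=1,
    \]
    and
    \[
        Wn=\sqrt{\tfrac23}\,\bigl(k\phi_1\otimes(u_0-u_1)+(k\phi_2+2g\phi_3)\otimes u\bigr).
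    \]
    In case (A), take $k=0$.  The first term is $\frac{16}3\Lambda$, and
    $\bra nWC^{-1}W\ket n=\frac83g\|u\|^2\leq\frac83\Lambda$.  In case (B),
    take $k=2m\eta$.  The first term is again $\frac{16}3\Lambda$.  With
    $r=\|u_1\|\leq1$, we have $\|u_0-u_1\|^2\leq1+3r$, so
    \begin{align*}
        \bra nWC^{-1}W\ket n
        &\leq\frac23\left(\frac{k^2}a(1+3r)+\frac{k^2}b+4g(1-r^2)\right)\\
        &\leq\frac23\left(\frac{k^2}m+4g+\frac{9k^4}{16a^2g}\right)
        =\frac83\Lambda+\frac{6m^4\eta^4}{a^2g}
        \leq\frac83\Lambda+\frac{\kappa\eta^2}3.
    \end{align*}
    In both cases, subtracting the self-costs yields
    \begin{equation}\label{eq:long-side}
        S_C(\rho,\tau)\geq\frac{\eps^2}3(8\Lambda-3\kappa\eta^2)-o(\eps^2).
    \end{equation}

    \smallskip
    \noindent\emph{Conclusion.}
    Put $\ell=2\Lambda-\kappa\eta^2$, which is nonnegative by
    \eqref{eq:short-sides} because $S_C\geq0$.  Then
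    $8\Lambda-3\kappa\eta^2=4\ell+\kappa\eta^2$.  Choose $\theta$ with
    $\ell/(4\ell+\kappa\eta^2)<\theta<1/4$.  By \eqref{eq:short-sides} and
    \eqref{eq:long-side}, both short sides are at most
    $\theta\,S_C(\rho,\tau)$ for small $\eps$.  The value $S_C(\rho,\tau)$ is
    positive, continuous in $\eps$, and tends to zero, so it takes every
    sufficiently small positive value.  Definition~\ref{def:shortcuts} holds
    with $\theta_1=\theta_2=\theta$ and $\alpha=\log2/\log(1/\theta)<1/2$.
\end{proof}

\section{No-go for arbitrary reparametrizations}\label{sec:reparam}

\subsection{Reduction to separating costs}

\begin{lemma}\label{lem:reduction}
    Let $d\geq2$, and let $R$ be a continuous real function on
    $\Dens(\calH)\times\Dens(\calH)$ such that $f\circ R$ is a metric.  Then
    $R$ equals a constant $t_0$ on the diagonal, and $R-t_0$ has a constant
    nonzero sign off the diagonal.  If $R=T_C$ or $R=S_C$, then $R=S_C+t_0$
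    and $C$ is separating.
\end{lemma}

\begin{proof}
    The values of $R$ on the diagonal form an interval on which $f$ vanishes.
    No pair of distinct states can have its value in this interval.  Such
    pairs are dense, so the interval has empty interior and is a point $t_0$.
    They also form a connected set, since the diagonal has codimension
    $d^2-1\geq3$ in the convex set of all pairs.  This proves the first claim.

    For $R=T_C$ or $R=S_C$, the identity $R=S_C+t_0$ follows from
    \eqref{eq:debiased}.  It remains to exclude the negative sign.  Restrict
    to a two-dimensional subspace, let $\mu=\Id/2$, and let $\psi$ be a
    uniformly random pure state.  The averages of $\proj\psi\otimes\mu$ and
    $\proj\psi\otimes\proj\psi$ are $\Id/4$ and $P_+/3$.  Hence
    \[
        \mathbb{E}\,S_C(\psi,\mu)=\frac12\bigl(\Tr(C\omega)-T_C(\mu,\mu)\bigr),
        \qquad\omega=\frac16P_++\frac12P_-.
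    \]
    Since $\omega\in\Gamma(\mu,\mu)$, this average is nonnegative.
\end{proof}

\subsection{From shortcuts to a lower bound}

\begin{proposition}\label{prop:scaling}
    Let $S$ be a continuous semidistance on $\Dens(\calH)$ that has
    $\alpha$-shortcuts.  Suppose that
    $S(\psi,\phi)=c_0(1-\abs{\langle\psi|\phi\rangle}^2)$, with $c_0>0$, for
    all pure states in some two-dimensional subspace.  If $D=f\circ S$ is a
    metric, then $D\geq c\,S^\alpha$ for some $c>0$.
\end{proposition}

\begin{proof}
    Let $0\leq s\leq t\leq c_0/2$.  On the Bloch sphere of the given subspace,
    the states at $S$-distance $t$ from a fixed pure state form a circle of
    angular radius $\vartheta\leq\pi/2$.  This circle contains pairs at every
    angle in $[0,2\vartheta]$, and in particular a pair at $S$-distance $s$.
    The triangle inequality gives $f(s)\leq2f(t)$.  So the nondecreasing
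    function $m(t):=\sup_{0\leq s\leq t}f(s)$ satisfies
    \begin{equation}\label{eq:envelope}
        0<f(t)\leq m(t)\leq2f(t),\qquad0<t\leq c_0/2.
    \end{equation}

    Choose $s_0\in(0,c_0/2]$ so that shortcuts exist for all $0<s\leq s_0$.
    For these $s$, the triangle inequality gives
    $f(s)\leq m(\theta_1s)+m(\theta_2s)$.  Since the right side is
    nondecreasing, it also bounds $m(s)$.  For $\chi(s):=m(s)/s^\alpha$, we
    obtain
    \[
        \chi(s)\leq\theta_1^\alpha\chi(\theta_1s)+\theta_2^\alpha\chi(\theta_2s)
        \leq\max\{\chi(\theta_1s),\chi(\theta_2s)\}.
    \]
    There is thus a sequence $s_j\downarrow0$ with
    $s_{j+1}\in\{\theta_1s_j,\theta_2s_j\}$ and $\chi(s_j)\geq\chi(s_0)$.  For
    $s_{j+1}\leq t\leq s_j$, \eqref{eq:envelope} gives
    \[
        2f(t)\geq m(s_{j+1})\geq\chi(s_0)\min\{\theta_1,\theta_2\}^\alpha\,t^\alpha.
    \]
    This is the desired bound on pairs with $S\leq s_0$.

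    Since $S$ is bounded, it remains to bound $D$ away from zero on the
    compact set $\{S\geq s_0\}$.  Let $\delta=\lim_{t\downarrow0}m(t)$.  If
    $\delta=0$, then $D$ is continuous by the triangle inequality, and we are
    done.  Suppose that $\delta>0$, and let $0<t<\max S$.  Choose
    $\rho,\sigma$ with $S(\rho,\sigma)>t$.  The compact set
    $\{\tau:S(\rho,\tau)=t\}$ meets every path from $\rho$ to $\sigma$, so it
    is infinite.  It therefore contains distinct states $\tau,\tau'$ with
    $S(\tau,\tau')\leq s_0$, and $2f(t)\geq D(\tau,\tau')\geq\delta/2$ by
    \eqref{eq:envelope}.  The one remaining value $f(\max S)$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Lemma~\ref{lem:reduction}, $C$ is separating, and after translating $f$
    we may write $D=f\circ S_C$.  Theorem~\ref{thm:classification} gives the
    form \eqref{eq:classification}.

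    If $d\geq4$, choose a three-dimensional subspace of $\ker\Pi$.  If
    $\kappa=0$, choose any three-dimensional subspace.  In either case, $S_C$
    agrees on this subspace with the optimal cost of an admissible qutrit
    operator, so Proposition~\ref{prop:admissible} gives
    $\alpha_0$-shortcuts.  In the remaining case, $d=3$ and $\kappa>0$, and
    Proposition~\ref{prop:projector} gives $\alpha$-shortcuts with
    $\alpha<1/2$.  This last case cannot occur when $D$ is a function of
    $T_C$.  Indeed, the self-cost \eqref{eq:self-cost} is then constant,
    whereas $I_\Pi$ is not affine: it is nonnegative, not identically zero,
    and vanishes at $\Id/d$.

    On pure states in a two-dimensional subspace of $\ker\Pi$, the function
    $S_C$ is a positive multiple of $1-\abs{\langle\psi|\phi\rangle}^2$,
    because the compression of $C_0$ is a positive multiple of $P_-$.
    Proposition~\ref{prop:scaling} therefore gives
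    \begin{equation}\label{eq:D-lower}
        D\geq c\,S_C^\alpha,
    \end{equation}
    and \eqref{eq:snowflake} follows from \eqref{eq:quadratic-lower}.

    By \eqref{eq:snowflake}, a $D$-continuous curve is continuous in trace
    norm.  If it contains two states at trace-norm distance $r>0$, then for
    every $N$ it contains $N+1$ successive states with consecutive distances
    at least $r/N$.  Its $D$-length is at least $cN(r/N)^{2\alpha}$, which
    tends to infinity with $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
    If $S_C^\beta$ is a metric, then \eqref{eq:D-lower} reads
    $S_C^\beta\geq c\,S_C^\alpha$.  Since $S_C$ takes arbitrarily small
    positive values, $\beta\leq\alpha<1/2$.  If $T_C^\beta$ is a metric, then
    $T_C=S_C$, and the same argument gives $\beta\leq\alpha_0$.
\end{proof}

\begin{remark}[Other corrections of the marginals]
    When $f$ is injective, Theorem~\ref{thm:main} also covers
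    $R(\rho,\sigma)=T_C(\rho,\sigma)-g(\rho)-h(\sigma)$ for arbitrary real
    functions $g,h$.  Indeed, if $f\circ R$ is a metric, then $R$ is symmetric
    and equals a constant $t_0$ on the diagonal.  For pure states, symmetry
    says that
    \[
        \bra{\psi\otimes\phi}(C-FCF)\ket{\psi\otimes\phi}=(g-h)(\psi)-(g-h)(\phi).
    \]
    Fixing $\phi$ shows that $(g-h)(\psi)=\bra\psi K\ket\psi$ for a Hermitian
    $K$, so $C-FCF=\partial K$.  With $C'=\frac12(C+FCF)$, it follows that
    $T_C(\rho,\sigma)=T_{C'}(\rho,\sigma)+\frac12\Tr K(\rho-\sigma)$.
    Averaging $R(\rho,\sigma)$ with $R(\sigma,\rho)$ gives $R=S_{C'}+t_0$.
\end{remark}

\subsection{Stabilized and channel-induced costs}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
    By~\cite[Theorem~4.2]{Mul22},
    \[
        T_s(\rho,\sigma)=T_{P_-}(\rho\otimes\Id_2/2,\ \sigma\otimes\Id_2/2).
    \]
    Lemma~\ref{lem:basic} then shows that $T_s$ is a continuous semidistance
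    with $16\,T_s(\rho,\sigma)\geq\|\rho-\sigma\|_1^2$.  For pure $\psi,\phi$,
    each coupling in this formula is the product of $\psi\otimes\phi$ with a
    self-coupling $\omega$ of $\Id_2/2$.  Its cost is
    $\frac12(1-\abs{\langle\psi|\phi\rangle}^2\Tr(F\omega))$, so
    $T_s(\psi,\phi)=\frac12(1-\abs{\langle\psi|\phi\rangle}^2)$.  On commuting
    pairs, $T_s=T_{P_-}$ by~\cite[Proposition~4.1]{GJY26}.  Hence $T_s$ has
    $\alpha_0$-shortcuts by Proposition~\ref{prop:admissible}, and
    Proposition~\ref{prop:scaling} proves the first claim.

    Now suppose that $f\circ\widetilde T_C$ is a metric.  By
    Lemma~\ref{lem:reduction}, $\widetilde T_C-t_0$ vanishes on the diagonal
    and has a constant nonzero sign elsewhere.  Joint convexity gives
    $\widetilde T_C(\rho,\sigma)+\widetilde T_C(\sigma,\rho)\geq2t_0$, so the
    sign is positive.  By~\cite[Theorem~1.3]{GJY26}, a channel-induced cost
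    that is nonnegative and has zero self-cost comes from the zero operator.
    Thus $C=t_0\Id$ and $\widetilde T_C$ is constant, a contradiction.
\end{proof}

{\small
\begin{thebibliography}{BPTV24}

\bibitem[BPTV24]{BPTV24}
G.~Bunth, J.~Pitrik, T.~Titkos, and D.~Virosztek.
On the metric property of quantum Wasserstein divergences.
arXiv:2402.13150, 2024.

\bibitem[CEF\.Z23]{CEFZ23}
S.~Cole, M.~Eckstein, S.~Friedland, and K.~\.Zyczkowski.
On quantum optimal transport.
\emph{Math. Phys. Anal. Geom.}, 26:14, 2023.

\bibitem[DMTL21]{DMTL21}
G.~De~Palma, M.~Marvian, D.~Trevisan, and S.~Lloyd.
The quantum Wasserstein distance of order~1.
\emph{IEEE Trans. Inf. Theory}, 67:6627--6643, 2021.

\bibitem[DT21]{DT21}
G.~De~Palma and D.~Trevisan.
Quantum optimal transport with quantum channels.
\emph{Ann. Henri Poincar\'e}, 22:3199--3234, 2021.

\bibitem[DT24]{DT24}
G.~De~Palma and D.~Trevisan.
Quantum optimal transport: quantum channels and qubits.
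In \emph{Optimal Transport on Quantum Structures}. Springer, 2024.

\bibitem[Eis95]{Eis95}
D.~Eisenbud.
\emph{Commutative Algebra with a View Toward Algebraic Geometry}.
Springer, 1995.

\bibitem[FEC\.Z22]{FECZ22}
S.~Friedland, M.~Eckstein, S.~Cole, and K.~\.Zyczkowski.
Quantum Monge--Kantorovich problem and transport distance between density matrices.
\emph{Phys. Rev. Lett.}, 129:110402, 2022.

\bibitem[FSV$^+$19]{FSV19}
J.~Feydy, T.~S\'ejourn\'e, F.-X.~Vialard, S.~Amari, A.~Trouv\'e, and G.~Peyr\'e.
Interpolating between optimal transport and MMD using Sinkhorn divergences.
In \emph{AISTATS}, 2019.

\bibitem[GJY26]{GJY26}
M.~Gao, Z.~Ji, and T.~Yu.
No-go theorems for quantum transport metrics from fixed cost operators.
arXiv:2607.28358, 2026.

\bibitem[GMP16]{GMP16}
F.~Golse, C.~Mouhot, and T.~Paul.
On the mean field and classical limits of quantum mechanics.
\emph{Commun. Math. Phys.}, 343:165--205, 2016.

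\bibitem[Mil26a]{Mil26a}
T.~Miller.
Comment on `Quantum Monge--Kantorovich problem and transport distance between density matrices'.
arXiv:2607.07764, 2026.

\bibitem[Mil26b]{Mil26b}
T.~Miller.
Metricity of separable quantum optimal transport with the Hilbert--Schmidt cost.
arXiv:2609.03769, 2026.

\bibitem[MH22]{Mul22}
A.~M\"uller-Hermes.
On the monotonicity of a quantum optimal transport cost.
arXiv:2211.11713, 2022.

\bibitem[TP26]{TP26}
G.~T\'oth and J.~Pitrik.
Relations between different definitions of the quantum Wasserstein distance.
arXiv:2605.03027, 2026.

\bibitem[Vil09]{Vil09}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem[Wir25]{Wir25}
M.~Wirth.
Triangle inequality for a quantum Wasserstein divergence.
arXiv:2511.20450, 2025.

\bibitem[WY63]{WY63}
E.~P.~Wigner and M.~M.~Yanase.
Information contents of distributions.
\emph{Proc. Natl. Acad. Sci. USA}, 49:910--918, 1963.

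\bibitem[ZYYY22]{ZYYY22}
L.~Zhou, N.~Yu, S.~Ying, and M.~Ying.
Quantum earth mover's distance, a no-go quantum Kantorovich--Rubinstein theorem, and quantum marginal problem.
\emph{J. Math. Phys.}, 63:102201, 2022. arXiv:1803.02673.

\end{thebibliography}
}

\end{document}
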